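\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bydef}{\stackrel{\mbox{\tiny\textnormal{def}}}{=}}

\title{A short proof of the decay estimate for the rigorous integration of
parabolic PDEs via Fourier-Chebyshev expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The fully spectral integrator of Cadiot and Lessard for semilinear parabolic
PDEs rests on a decay estimate for the inverse of the linear part, written in
Chebyshev coefficients. They prove it by interval arithmetic when the
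dissipation parameter $\mu$ is at most $3000$, and by an entrywise analysis of
the inverse of an infinite tridiagonal matrix for larger $\mu$, where they
obtain the constant $15.71$. We give a short elementary proof that covers all
$\mu\ge 0$ and needs no computer. Each column of the operator is built from two
solutions of a three-term recurrence, and its norm is bounded by a telescoping
sum and two inductions. The constants are $8$ for the operator norm and $10$
for the columnwise estimate, both within a factor of two of the best possible.
For $\mu\ge 3000$, both can be replaced by $6.26$.
\end{abstract}

\begin{center}
{\bf \small Mathematics Subject Classification (2020)}\\
{\small 65M70 $\cdot$ 65G20 $\cdot$ 39A06 $\cdot$ 33C10}
\end{center}

\section{Introduction}

Computer-assisted proofs about the dynamics of parabolic partial differential
equations (PDEs) often require solving an initial value problem with a
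guaranteed error bound. Several techniques are available for this task, among
them self-consistent bounds \cite{Z}, the integrator of \cite{AK}, semigroup
methods \cite{DLT,LT} and piecewise constant linearizations \cite{BB}. We are
concerned with the fully spectral method, introduced by Cyranka and Lessard
\cite{CyL} and developed by Cadiot and Lessard \cite{CL}, which uses Fourier
series in space and Chebyshev series in time.

The method applies to spatially periodic semilinear equations
\[
\partial_t u=\mathbb{L}u+\mathbb{Q}(u)+\phi .
\]
After a rescaling of time and a shift of the spectrum of $\mathbb{L}$, the
$k$-th Fourier mode solves an equation $y'+\mu y=f$ on $[-1,1]$, where
$\mu=\mu_k\ge0$ tends to infinity with $|k|$. In Chebyshev coefficients this
equation reads $\cL_\mu y=y(-1)e_0-\Lambda f$, for two infinite matrices
$\cL_\mu$ and $\Lambda$ recalled in Section~\ref{sec:setup}. The main
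theoretical result of \cite{CL} is that $\cL_\mu$ is invertible and that, in the
$\ell^1$ norm of Chebyshev series,
\begin{equation}\label{eq:main}
\|\cL_\mu^{-1}\Lambda\|\le\frac{C_0}{2+\mu}
\qquad\text{and}\qquad
\frac{\|\cL_\mu^{-1}\Lambda e_n\|}{\|e_n\|}
\le\frac{C_1}{n+1+\sqrt{n^2+\mu^2}}\quad\text{for all }n\ge0,
\end{equation}
with explicit constants $C_0$ and $C_1$. Here $(e_n)$ is the standard basis.
This decay supplies the compactness on which their Newton-Kantorovich argument
relies, and it allows derivatives in the nonlinearity.

The proof in \cite[Section 3]{CL}, which is the only one we know of, has two
parts. For $\mu\le3000$ it uses approximate inverses, a perturbation argument
in $\mu$ and interval arithmetic. For $\mu\ge3000$ it passes through a Schur
complement, finite truncations, exponential bounds on the individual entries of
a tridiagonal inverse, and integral estimates in several regimes. The outcome in
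that range is $C_0=C_1=15.71$ \cite[Lemma 3.12]{CL}. We prove \eqref{eq:main}
by hand, with
\[
C_0=8,\quad C_1=10\quad\text{for all }\mu\ge0,
\qquad\qquad
C_0=C_1=6.26\quad\text{for }\mu\ge3000 .
\]

The proof is self-contained, but several of its ingredients are borrowed.
Recurrences for the Chebyshev coefficients of solutions of linear ODEs go back
to Clenshaw \cite{Cl} (see also \cite{BJM}). Inverting a tridiagonal matrix by
gluing two homogeneous solutions is classical (see for instance \cite{EJ}). The
ratio bounds \eqref{eq:ratio} are of the type given by Amos \cite{A} for Bessel
functions, and a similar enclosure is \cite[Lemma 3.4]{CL}. From
\cite[Lemmas 3.3, 3.10 and 3.11]{CL} we take three observations: the first
column of $\cL_\mu^{-1}$ has norm one, the entries below the diagonal can be
summed by telescoping, and $\mu\Lambda$ can be traded for the diagonal of
$\cL_\mu$.

The simplification comes from two further steps. The first concerns the entries
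above the diagonal, which are the main difficulty in \cite{CL}. We express them
through an \emph{increasing} solution of the recurrence. Monotonicity then
bounds their sum by a short induction (Lemma~\ref{lem:b}), and no decay rate
for individual entries is needed. The second is to estimate a column together
with the correction that enforces the initial condition. Their joint cost is
twice the larger of two sums, and these two sums obey the same bound.

Section~\ref{sec:setup} fixes the notation. Section~\ref{sec:constants} contains
the whole proof and ends with the main result, Theorem~\ref{th:main}. In
Section~\ref{sec:application} we deduce the compactness property used for PDEs.

\section{Set-up and notation}\label{sec:setup}

In this section, we recall the operators of \cite{CyL,CL}. Let
$\omega_0\bydef1$ and $\omega_j\bydef2$ for $j\ge1$. A sequence
$u=(u_j)_{j\ge0}$ represents the Chebyshev series $\sum_j\omega_ju_jT_j(t)$. Its
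norm and its value at $t=-1$ are
\[
\|u\|\bydef\sum_{j\ge0}\omega_j|u_j|
\qquad\text{and}\qquad
\theta(u)\bydef\sum_{j\ge0}(-1)^j\omega_ju_j .
\]
We equip $\ell^1$ with this norm. A bounded operator $B$ on $\ell^1$ then
satisfies
\begin{equation}\label{eq:opnorm}
\|B\|=\sup_{n\ge0}\frac{\|Be_n\|}{\omega_n}.
\end{equation}
This is the quantity written $\|W_0BW_0^{-1}\|_1$ in \cite{CL}, where
$W_0=\operatorname{diag}(\omega_j)$.

For $\mu\ge0$, the operators $\cL_\mu$ and $\Lambda$ are given by
\begin{align*}
(\cL_\mu u)_0&\bydef\theta(u), &
(\cL_\mu u)_j&\bydef\mu u_{j-1}+2ju_j-\mu u_{j+1} && (j\ge1),\\
(\Lambda u)_0&\bydef0, &
(\Lambda u)_j&\bydef u_{j+1}-u_{j-1} && (j\ge1).
\end{align*}
The operator $\Lambda$ is bounded on $\ell^1$. We regard $\cL_\mu$ as a bounded
operator from $\cY$ to $\ell^1$, where $\cY$ is the Banach space with norm
$\sum_j(1+j)|u_j|$. Note that
\begin{equation}\label{eq:split}
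\cL_\mu=\cL_0-\mu\Lambda .
\end{equation}
Finally, we abbreviate
\[
w_n\bydef n+\sqrt{n^2+\mu^2},
\qquad\text{so that}\qquad
w_n(w_n-2n)=\mu^2 .
\]

\section{Computation of the constants \texorpdfstring{$C_0$ and $C_1$}{C0 and C1}}
\label{sec:constants}

In this section, we first construct two solutions of the homogeneous recurrence
associated with $\cL_\mu$. We then use them to write down the columns of
$\cL_\mu^{-1}\Lambda$ and to bound their norms.

\subsection{Analysis of the three-term recurrence}

Let $\mu>0$ and consider the recurrence
\begin{equation}\label{eq:rec}
\mu u_{j+1}=\mu u_{j-1}+2ju_j\qquad(j\ge1).
\end{equation}
A decaying solution is given by the Chebyshev coefficients $\psi$ of
$e^{-\mu(t+1)}$. Precisely, define $(a_j)_{j\ge0}$ and $(\psi_j)_{j\ge0}$ by
\begin{equation}\label{eq:gen}
e^{\mu(\cos x-1)}=\sum_{j\in\Z}a_{|j|}e^{ijx},
\qquad
\psi_j\bydef(-1)^ja_j .
\end{equation}

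\begin{lemma}\label{lem:a}
We have $\psi\in\cY$, $\|\psi\|=1$ and $\cL_\mu\psi=e_0$. Moreover, for all
$n\ge0$,
\begin{equation}\label{eq:a}
a_n>0,\qquad
2(n+1)a_{n+1}\le\mu a_n,\qquad
\sum_{j>n}2ja_j=\mu(a_n+a_{n+1}).
\end{equation}
\end{lemma}

\begin{proof}
The function in \eqref{eq:gen} is smooth, so $\psi\in\cY$. Multiplying the
exponential series of $e^{\mu z/2}$ and $e^{\mu/(2z)}$ at $z=e^{ix}$ shows that
$a_j>0$. Taking $x=0$ then gives $\|\psi\|=\theta(\psi)=1$. Differentiating
\eqref{eq:gen} gives $2ja_j=\mu(a_{j-1}-a_{j+1})$ for $j\ge1$. This says that
$\psi$ solves \eqref{eq:rec}, so $\cL_\mu\psi=e_0$. The last two claims follow
from the same identity, by taking $j=n+1$ and by summing over $j>n$.
\end{proof}

Next, let $b$ be the solution of \eqref{eq:rec} with $b_0=\mu$ and $b_1=\mu+1$.
All its terms are positive. We shall need the sums
\[
S_n\bydef\sum_{\substack{0\le j<n\\ n-j\text{ odd}}}\omega_jb_j
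\qquad(n\ge0).
\]
For either parity of $n$, the weights $\omega_j$ that occur in $S_n$ add up to
$n$.

\begin{lemma}\label{lem:b}
The sequences $(b_n)$ and $(S_n)$ are nondecreasing, and for all $n\ge0$,
\begin{equation}\label{eq:b}
\frac{\mu b_{n+1}}{b_n}\ge w_n
\qquad\text{and}\qquad
nS_n\le2\mu b_n .
\end{equation}
\end{lemma}

\begin{proof}
The ratios $r_n\bydef\mu b_{n+1}/b_n$ satisfy $r_0=\mu+1$ and
$r_n=2n+\mu^2/r_{n-1}$. We claim that
\begin{equation}\label{eq:ratio}
w_n\le r_n\le w_{n+1}.
\end{equation}
This holds for $n=0$. If it holds for $n-1$, then
\[
w_n=2n+\frac{\mu^2}{w_n}\le r_n\le2n+\frac{\mu^2}{w_{n-1}}
=w_{n-1}+2\le w_{n+1},
\]
which proves the claim. Since $w_n\ge\mu$, the sequence $b$ is nondecreasing. So
is $(S_n)$, because each term $\omega_jb_j$ of $S_n$ is at most the term
$2b_{j+1}$ of $S_{n+1}$.

The second inequality in \eqref{eq:b} holds for $S_0=0$ and $S_1=\mu$. Let
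$n\ge1$ and assume it for $S_{n-1}$. We have $S_{n+1}=S_{n-1}+2b_n$, and
$S_{n-1}\le(n-1)b_n$ by monotonicity. Hence
\begin{align*}
(n+1)S_{n+1}&=(n-1)S_{n-1}+2S_{n-1}+2(n+1)b_n\\
&\le2\mu b_{n-1}+4nb_n=2\mu b_{n+1}. \qedhere
\end{align*}
\end{proof}

\subsection{The columns of \texorpdfstring{$\cL_\mu^{-1}\Lambda$}{the solution operator}}

The two solutions $\psi$ and $b$ give both the invertibility of $\cL_\mu$ and a
formula for the columns.

\begin{lemma}\label{lem:inv}
For every $\mu\ge0$, the operator $\cL_\mu:\cY\to\ell^1$ has a bounded inverse.
\end{lemma}

\begin{proof}
For $\mu=0$, row $j\ge1$ of $\cL_0u=f$ gives $u_j=f_j/(2j)$, and row $0$ then
gives $u_0$. So $\cL_0$ has a bounded inverse. Let $\mu>0$. The inclusion
$\cY\subset\ell^1$ is compact, so by \eqref{eq:split} and the Fredholm
alternative it suffices to prove injectivity. Since $\psi_j\to0$ and
$b_j\ge\mu$, the sequences $\psi$ and $b$ span the two-dimensional solution
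space of \eqref{eq:rec}, and the only solutions in $\cY$ are the multiples of
$\psi$. As $\cL_\mu\psi=e_0\neq0$, the kernel is trivial.
\end{proof}

\begin{lemma}\label{lem:col}
Let $\mu>0$. Then $\cL_\mu^{-1}\Lambda e_0=(\psi-e_0)/\mu$. For $n\ge1$, set
\[
\alpha\bydef\frac{a_{n+1}}{a_n},\qquad
\beta\bydef\frac{b_{n-1}}{b_n},\qquad
\Delta\bydef2n+\mu(\alpha+\beta).
\]
Then
\begin{equation}\label{eq:col}
\cL_\mu^{-1}\Lambda e_n=\frac{q-\theta(q)\psi}{\mu\Delta},
\qquad\text{where}\qquad
q_j\bydef
\begin{cases}
2n\,b_j/b_n&\text{if }j<n,\\
-\mu(\alpha+\beta)&\text{if }j=n,\\
2n\,\psi_j/\psi_n&\text{if }j>n.
\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
The first claim follows from $\cL_\mu e_0=e_0-\mu\Lambda e_0$ and
$\cL_\mu\psi=e_0$. For $n\ge1$, let $v_j\bydef b_j/b_n$ for $j\le n$ and
$v_j\bydef\psi_j/\psi_n$ for $j\ge n$, so that $q=2nv-\Delta e_n$. The sequence
$v$ satisfies \eqref{eq:rec} at every $j\ne n$, and
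$(v_{n-1},v_n,v_{n+1})=(\beta,1,-\alpha)$. Therefore, for $j\ge1$,
\[
(\cL_\mu v)_j=\Delta\,\delta_{j,n},
\qquad\text{while}\qquad
(\cL_\mu e_n)_j=2n\,\delta_{j,n}-\mu(\Lambda e_n)_j .
\]
It follows that $\cL_\mu q=\mu\Delta\,\Lambda e_n+\theta(q)e_0$. Subtracting
$\theta(q)\psi$ from $q$ removes the last term.
\end{proof}

\subsection{Explicit estimates}

We can now bound the column norms
\[
\kappa_n\bydef\frac{\|\cL_\mu^{-1}\Lambda e_n\|}{\omega_n}.
\]

\begin{lemma}\label{lem:kappa}
For every $\mu\ge0$,
\[
\kappa_0\le\frac{4}{2+\mu}
\qquad\text{and}\qquad
\kappa_n\le\frac{25}{4w_n}\quad\text{for all }n\ge1 .
\]
\end{lemma}

\begin{proof}
Suppose first that $\mu>0$ and $n\ge1$, and use the notation of
Lemma~\ref{lem:col}. The number $(-1)^{n-j}q_j$ is negative for $j=n$ and for
$j=n-1,n-3,\dots$, and it is positive for all other $j$. Let $N$ and $P$ be the
sums of $\omega_j|q_j|$ over these two sets of indices, respectively. By
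\eqref{eq:a} and \eqref{eq:b}, together with $\beta\le1$ and $S_{n-1}\le S_n$,
\begin{align*}
N&=\frac{2nS_n}{b_n}+2\mu(\alpha+\beta)\le4\mu+2\mu(1+\alpha),\\
P&=\frac{2nS_{n-1}}{b_n}+\frac{2}{a_n}\sum_{j>n}2na_j\le4\mu+2\mu(1+\alpha).
\end{align*}
Now $\|q\|=P+N$, $|\theta(q)|=|P-N|$ and $\|\psi\|=1$, so \eqref{eq:col} gives
\begin{equation}\label{eq:kappa}
\kappa_n\le\frac{P+N+|P-N|}{2\mu\Delta}
=\frac{\max\{P,N\}}{\mu\Delta}\le\frac{2(3+\alpha)}{\Delta}.
\end{equation}
By \eqref{eq:rec} and \eqref{eq:b}, we have
$\Delta=\mu b_{n+1}/b_n+\mu\alpha\ge w_n+\mu\alpha$. Since $w_n\le2n+\mu$,
\[
w_n(3+\alpha)\le3\Delta+(w_n-3\mu)\alpha\le3\Delta+2(n-\mu)\alpha .
\]
The last term is nonpositive if $\mu\ge n$. If $\mu<n$, it is at most
$\mu(n-\mu)/n\le n/4\le\Delta/8$, because $\alpha\le\mu/(2n)$ by \eqref{eq:a}.
Thus $w_n(3+\alpha)\le25\Delta/8$, and \eqref{eq:kappa} yields
$\kappa_n\le25/(4w_n)$.

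Next, let $\mu>0$ and $n=0$. Put $s\bydef1-a_0=2\sum_{j\ge1}a_j$, so that
$\kappa_0=\|\psi-e_0\|/\mu=2s/\mu$. By \eqref{eq:a} and $a_1\le s/2$, we have
$s\le\mu(a_0+a_1)\le\mu(1-s/2)$. Hence $s\le2\mu/(2+\mu)$, as required.

Finally, let $\mu=0$. The column $u=\cL_0^{-1}\Lambda e_n$ is determined by
$\theta(u)=0$ and $u_j=(\delta_{j,n-1}-\delta_{j,n+1})/(2j)$ for $j\ge1$. This
gives
\begin{equation}\label{eq:zero}
\kappa_0=2,\qquad\kappa_1=\frac12,\qquad\kappa_n=\frac1{n-1}\quad(n\ge2),
\end{equation}
and these values satisfy the stated bounds, since $w_n=2n$.
\end{proof}

The decay estimate follows by comparing $w_n$ with the denominators in
\eqref{eq:main}.

\begin{theorem}\label{th:main}
For every $\mu\ge0$, the operator $\cL_\mu$ is invertible, the column
$\cL_\mu^{-1}e_0$ has norm one, and
\[
\|\cL_\mu^{-1}\Lambda\|\le\frac{8}{2+\mu},
\qquad
\frac{\|\cL_\mu^{-1}\Lambda e_n\|}{\|e_n\|}
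\le\frac{10}{n+1+\sqrt{n^2+\mu^2}}\quad\text{for all }n\ge0 .
\]
If $\mu\ge3000$, both constants can be replaced by $6.26$.
\end{theorem}

\begin{proof}
Invertibility is Lemma~\ref{lem:inv}, and $\cL_\mu^{-1}e_0$ equals $\psi$ if
$\mu>0$ and $e_0$ if $\mu=0$. By \eqref{eq:opnorm}, it remains to bound
$(2+\mu)\kappa_n$ and $(w_n+1)\kappa_n$, for which we use
Lemma~\ref{lem:kappa}. For $n=0$, both are at most $4$. For $n\ge1$, we have
$w_n\ge2$ and $w_n\ge1+\sqrt{1+\mu^2}\ge\frac45(2+\mu)$, where the last step is
the Cauchy-Schwarz inequality $3+4\mu\le5\sqrt{1+\mu^2}$. Therefore
\[
(2+\mu)\kappa_n\le\frac54\cdot\frac{25}{4}<8
\qquad\text{and}\qquad
(w_n+1)\kappa_n\le\frac32\cdot\frac{25}{4}<10 .
\]
If $\mu\ge3000$ and $n\ge1$, then $w_n\ge1+\mu$ gives
$(2+\mu)\kappa_n\le(w_n+1)\kappa_n\le\frac{25}{4}\cdot\frac{3002}{3001}<6.26$.
\end{proof}

\begin{remark}
With $\cD_\mu\bydef\operatorname{diag}(w_n+1)$, the two estimates read
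\[
(2+\mu)\|W_0\cL_\mu^{-1}\Lambda W_0^{-1}\|_1\le8
\qquad\text{and}\qquad
\|W_0\cL_\mu^{-1}\Lambda\cD_\mu W_0^{-1}\|_1\le10,
\]
which is the form used in \cite[Lemma 3.12]{CL}. The cases $n=0$ and $n=2$ of
\eqref{eq:zero} show that constants valid for all $\mu\ge0$ must satisfy
$C_0\ge4$ and $C_1\ge5$.
\end{remark}

\section{Application to parabolic PDEs}\label{sec:application}

In this section, we assemble the Fourier modes. Given positive weights
$(\rho_k)_{k\in\Z^m}$, let $X$ be the space of families $U=(U_k)_{k\in\Z^m}$ in
$\ell^1$ with $\|U\|_X\bydef\sum_k\rho_k\|U_k\|<\infty$. The spaces of
Fourier-Chebyshev coefficients in \cite{CL} have this form. In the next
statement, $d_k=1$ corresponds to the operator $\cL^{-1}\mathbf{\Lambda}$ of
that paper. A general $d_k$ stands for a spatial derivative of order lower than
that of $\mathbb{L}$.

\begin{corollary}
Let $\mu_k\ge0$ and $d_k\in\mathbb{C}$ satisfy $d_k/(2+\mu_k)\to0$ as
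$|k|\to\infty$. Then $(GU)_k\bydef d_k\cL_{\mu_k}^{-1}\Lambda U_k$ defines a
compact operator on $X$. If $\pi_I$ is the coordinate projection onto a finite
set $I$ of indices $(k,n)$, then
\[
\|G-G\pi_I\|_X\le\sup_{(k,n)\notin I}\frac{10\,|d_k|}{n+1+\sqrt{n^2+\mu_k^2}} .
\]
\end{corollary}

\begin{proof}
Since $G$ is block diagonal, the weights $\rho_k$ cancel in the operator norm,
and the inequality follows from \eqref{eq:opnorm} and Theorem~\ref{th:main}.
Its right-hand side tends to zero as $I$ exhausts the indices, so $G$ is a limit
of operators of finite rank.
\end{proof}

\begin{remark}
The Newton-Kantorovich bounds of \cite{CL} also use the columnwise estimate
after composition on the left with a bounded operator $A_0$. By
Theorem~\ref{th:main}, it holds with the constant $10\|A_0\|_X$. For
$\mu\le3000$, the implementation in \cite{CL} uses stored numerical bounds that
depend on $\mu$ and $n$, and these may be smaller than the uniform constants.
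When such values are wanted, Lemma~\ref{lem:col} gives each column exactly,
\eqref{eq:a} bounds its tail, and Lemma~\ref{lem:kappa} reduces
$\|\cL_\mu^{-1}\Lambda\|$ to a maximum over finitely many columns. We have not
rerun the computations that \cite{CL} carries out for particular initial value
problems.
\end{remark}

\section{Conclusion}

The decay estimate of Cadiot and Lessard follows from two facts about the
recurrence \eqref{eq:rec}: the weighted tails of its decaying solution
telescope, and an increasing solution satisfies $nS_n\le2\mu b_n$. Both hold for
every $\mu>0$, so the proof needs neither a threshold in $\mu$ nor interval
arithmetic. Two questions remain. The best uniform constants lie in $[4,8]$ and
$[5,10]$, and we have not determined them. The argument also depends on signs,
so complex values of $\mu$, which arise when $\mathbb{L}$ contains derivatives
of odd order, would require a further idea.

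\begin{thebibliography}{99}

\bibitem{A}
D.~E. Amos.
Computation of modified Bessel functions and their ratios.
\emph{Math. Comp.}, 28:239--251, 1974.

\bibitem{AK}
G.~Arioli and H.~Koch.
Integration of dissipative partial differential equations: a case study.
\emph{SIAM J. Appl. Dyn. Syst.}, 9:1119--1133, 2010.

\bibitem{BJM}
A.~Benoit, M.~Jolde\c{s} and M.~Mezzarobba.
Rigorous uniform approximation of D-finite functions using Chebyshev expansions.
\emph{Math. Comp.}, 86:1303--1341, 2017.

\bibitem{BB}
J.~B. van den Berg and M.~Breden.
A simple rigorous integrator for semilinear parabolic PDEs.
arXiv:2601.05146, 2026.

\bibitem{CL}
M.~Cadiot and J.-P. Lessard.
Recent advances about the rigorous integration of parabolic PDEs via fully
spectral Fourier-Chebyshev expansions.
arXiv:2502.20644, 2025.

\bibitem{Cl}
C.~W. Clenshaw.
The numerical solution of linear differential equations in Chebyshev series.
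\emph{Proc. Cambridge Philos. Soc.}, 53:134--149, 1957.

\bibitem{CyL}
J.~Cyranka and J.-P. Lessard.
Validated forward integration scheme for parabolic PDEs via Chebyshev series.
arXiv:2101.00684, 2021.

\bibitem{DLT}
G.~W. Duchesne, J.-P. Lessard and A.~Takayasu.
A rigorous integrator and global existence for higher-dimensional semilinear
parabolic PDEs via semigroup theory.
arXiv:2402.00406, 2024.

\bibitem{EJ}
A.~M. Encinas and M.~J. Jim\'enez.
Explicit inverse of nonsingular Jacobi matrices.
arXiv:1807.07642, 2018.

\bibitem{LT}
J.-P. Lessard and A.~Takayasu.
Rigorous integration of semilinear parabolic PDEs: forward evolution bounds and
projected boundary value problems.
arXiv:2610.29871, 2026.

\bibitem{Z}
P.~Zgliczy\'nski.
Rigorous numerics for dissipative partial differential equations II. Periodic
orbit for the Kuramoto-Sivashinsky PDE: a computer-assisted proof.
\emph{Found. Comput. Math.}, 4:157--185, 2004.

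\end{thebibliography}

\end{document}
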